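# On the duration and prevalence of SIS epidemics with general infectious periods on random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an SIS (susceptible → infective → susceptible) epidemic on a configuration model network of $n$ individuals. An infective contacts each neighbour at rate $\lambda$, and infectious periods are independent copies of an arbitrary positive random variable $Q$ with mean one. For general $Q$, the monotonicity and duality on which the theory of the contact process rests are unavailable. We show, for every $Q$, that the mean duration of the epidemic is $O(n)$ for small $\lambda$ if the degrees have an exponential moment, and that otherwise the epidemic lasts for a time exponential in $n$ for all $\lambda>0$. For power-law degrees with exponent $a>2$, we show that the critical exponent of the quasi-endemic prevalence is $1/(3-a)$ if $a\le 5/2$ and $2a-3$ if $a>5/2$, again for every $Q$. In contrast, the logarithmic corrections known for exponential $Q$ when $a>5/2$ remain valid if and only if $Q$ has finite variance, and they disappear when $Q$ has a power-law tail of index less than two.

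*Keywords:* SIS epidemics; contact process; configuration model; non-Markovian epidemics; insensitivity; critical exponents.

*Mathematics Subject Classification:* Primary 60K35; Secondary 92D30, 05C80.

## 1. Introduction

How much of what is known about a stochastic epidemic remains true when the infectious periods are not exponentially distributed? Suppose that they are independent copies of a random variable $Q$, with the unit of time chosen so that $\mathrm E[Q]=1$. For the SIS epidemic in a homogeneously mixing population, the threshold, the endemic level and the mean duration of an outbreak with one initial infective are *insensitive*, that is, the same for all $Q$. The mean time to extinction from the endemic level is not; see Ball *et al.* [2]. We address the question for a population structured by a random network. There, when the contact rate $\lambda$ is small, infection is sustained by individuals of large degree, who are reinfected by neighbours that they have just infected. The efficiency of this exchange does depend on $Q$.

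For exponential $Q$ the model is the contact process, whose behaviour on the configuration model is well understood. Building on the analysis of stars by Berger *et al.* [4], Chatterjee and Durrett [7] showed that power-law degrees give long survival for every $\lambda>0$. Mountford *et al.* [12] proved that the duration is then exponential in the population size. Bhamidi *et al.* [5] showed that a phase of rapid extinction exists if and only if the degrees have an exponential moment; see also Huang and Durrett [11]. For power-law degrees, Mountford *et al.* [13] found the order of the quasi-endemic prevalence as $\lambda\downarrow0$, including logarithmic corrections.

We know of no rigorous counterpart of these results for general $Q$. The mean-field analysis of Cator *et al.* [6] predicts that the prevalence depends on $Q$ only through its mean. Starnini *et al.* [17] argued that epidemics with non-Poisson contacts have the same critical exponents as Markov ones, but observed that their reduction fails for non-exponential infectious periods and left that case aside. The main obstacle is lack of monotonicity. For example, if $Q\equiv1$ and everybody is infected at time 0, then the epidemic is over at time 1. Thus one cannot obtain a lower bound by discarding part of the network, or an upper bound by adding infectives. (The renewal contact process [9] is a different, monotone model, in which recovery times are laid down independently of the infection. For recent work on a non-monotone Markov epidemic on power-law networks, see [10].)

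In this paper we determine which of the above conclusions are insensitive. Our upper bounds embed the epidemic in infinite-server queues, whose busy periods are controlled by insensitivity and regeneration. Our lower bounds use events that force infection to persist around an individual of large degree, whatever the rest of the network does.

The remaining sections are arranged as follows. In Section 2 we define the epidemic on an arbitrary network and give four general estimates. In Section 3 we apply them to the configuration model. In Section 3.1 we show that the criterion of [5] holds for every $Q$ (Theorem 3.1). In Section 3.2 we show that the exponents of [13] hold for every $Q$, whereas the logarithmic corrections hold precisely when $Q$ has finite variance (Theorem 3.2). The longer proofs are in three appendices. Throughout, $c$ and $C$ are positive constants whose values may change from line to line.

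## 2. Arbitrary networks

Let $G$ be a finite multigraph whose vertices represent individuals, and let $d_v$ be the degree of $v$. An infective makes contacts along each of its edges at the points of a Poisson process of rate $\lambda$. A contacted susceptible becomes infective for a period distributed as $Q$ and is then susceptible again. Contacts with infectives have no effect. All periods and contact processes are independent, and initial infectives begin their periods at time 0. We assume only that $\mathrm P(Q>0)=1$ and $\mathrm E[Q]=1$.

Let $T$ be the duration of the epidemic, and let $\phi_v=\phi_v(t)$ be the expected fraction of $[0,t]$ during which $v$ is infective. Put $\beta=\mathrm E[\min(Q,1)]$.

**Lemma 2.1.** *For every $v$, with neighbours counted according to multiplicity,*
$$\phi_v\le\lambda\sum_{u\sim v}\phi_u+t^{-1}.\tag{2.1}$$
*If $v$ has $N$ edges to other individuals $u$ with $\phi_u\ge\phi$, then*
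$$\phi_v\ge\frac{\beta\lambda N\phi-t^{-1}}{1+\beta\lambda N}.\tag{2.2}$$

*Proof.* Let $\nu$ be the expected number of periods that $v$ begins in $[0,t]$. The length of each is independent of the past, and only the last can extend beyond $t$. Hence $\beta\nu-1\le t\phi_v\le\nu$. Infection passes along an edge from $u$ to $v$ at rate $\lambda$ while $u$ is infective and $v$ is not, so
$$\lambda Nt(\phi-\phi_v)\le\nu\le1+\lambda t\sum_{u\sim v}\phi_u.\qquad\square$$

Next consider an infinite-server system with finitely many classes of customers, each customer staying for an independent time distributed as $Q$. Suppose that class $\gamma$ arrives at a bounded rate $\alpha_\gamma(\mathbf n)$ when $\mathbf n$ is the vector of numbers present. By Zachary [18, Theorem 2], if a probability distribution $\pi$ satisfies
$$\pi(\mathbf n)\alpha_\gamma(\mathbf n)=(n_\gamma+1)\pi(\mathbf n+\mathbf e_\gamma)\quad\text{for all }\mathbf n,\gamma,\tag{2.3}$$
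then the system has a stationary version in which the numbers present have distribution $\pi$.

Let $B$ be a busy period started by a customer of a class that enters the empty system at rate at least one. In the stationary version, such a busy period is in progress at time $t$ with probability at least $\pi(\mathbf 0)\int_0^t\mathrm P(B>s)\,\mathrm ds$. Therefore
$$\mathrm E[B]\le1/\pi(\mathbf 0).\tag{2.4}$$
Insensitivity and regeneration were combined in this way in [2] for homogeneous mixing. The system used below is related to the reversible growth processes on trees in [15] and [5].

**Lemma 2.2.** *For any set of initial infectives, $\mathrm E[T]\le\sum_oZ_o$, where*
$$Z_o=\sum_{\Gamma\ni o}\lambda^{|\Gamma|-1}\prod_{v\in\Gamma}\mathrm e^{1+\lambda d_v}.$$
*Here the sum is over subtrees $\Gamma$ of $G$ containing the vertex $o$, and $|\Gamma|$ is the number of vertices of $\Gamma$.*

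*Proof.* Fix an initial infective $o$ and put $r_v=1+\lambda d_v$. Take as classes the self-avoiding paths $\gamma$ from $o$, including the trivial path, and let $v(\gamma)$ be the last vertex of $\gamma$. Let $\Gamma(\mathbf n)$ be the union of $o$ and the paths with $n_\gamma>0$. Call $\mathbf n$ feasible if $\Gamma(\mathbf n)$ is a tree; departures preserve feasibility. Set
$$\alpha_\gamma(\mathbf n)=r_{v(\gamma)}\lambda^{|\Gamma(\mathbf n+\mathbf e_\gamma)|-|\Gamma(\mathbf n)|}$$
if $\mathbf n+\mathbf e_\gamma$ is feasible, and $\alpha_\gamma(\mathbf n)=0$ otherwise. Then (2.3) holds with
$$\pi(\mathbf n)=\pi(\mathbf 0)\lambda^{|\Gamma(\mathbf n)|-1}\prod_\gamma\frac{r_{v(\gamma)}^{n_\gamma}}{n_\gamma!}$$
on feasible states. In a given tree exactly one path from $o$ ends at each vertex, so $1/\pi(\mathbf 0)\le Z_o$. By (2.4), a busy period started by a customer of the trivial class has mean at most $Z_o$.

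Represent the initial period of $o$ by such a customer. Represent each period descended from it by a customer who is present for exactly that period, with class chosen as follows. Suppose that $u$, during such a period, infects $v$; then $u\in\Gamma(\mathbf n)$. If $v\in\Gamma(\mathbf n)$, use the path to $v$ in $\Gamma(\mathbf n)$. Otherwise use the path to $u$, extended by the edge of transmission.

A given class is produced at rate at most $\lambda d_v\le r_v$ in the first case, and at most $\lambda\le\lambda r_v$ in the second. Adding further customers at the complementary rates therefore gives the above system. Its first busy period covers all periods descended from $o$, and summing over $o$ completes the proof. $\square$

Let $\Gamma$ be a subtree of $G$ with root $h$, whose other vertices are divided into *interior* and *boundary* vertices. Call $\Gamma$ *admissible* if

- it contains every edge of $G$ at $h$ and at each interior vertex;
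- boundary vertices have no children;
- interior vertices have degree at most $\lambda^{-2}/16$.

Writing $|b|$ for the depth of $b$, put $\Phi=\sum_b(2\lambda)^{|b|}\phi_b$, where the sum is over boundary vertices. Part (a) of the next lemma is an analogue of an estimate in [13].

**Lemma 2.3.** *Let $\Gamma$ be admissible. There is a constant $C_\Gamma$, depending only on $\Gamma$ and $\lambda$, such that*

(a) *if $d_h\le\lambda^{-2}/16$, then $\phi_h\le\Phi+C_\Gamma/t$;*

(b) *if $\mathrm E[Q^2]<\infty$, then $\phi_h\le\exp(1+4\mathrm E[Q^2]\lambda^2d_h)\,(\Phi+C_\Gamma/t)$.*

*Proof.* Put $w_b=\phi_b$ at boundary vertices, and $w_v=2\lambda\sum_uw_u+2/t$ elsewhere, the sum being over the children of $v$. Then $w_h=\Phi+C_\Gamma/t$. If $v$ has parent $v'$, then
$$\phi_v\le2\lambda\phi_{v'}+w_v.\tag{2.5}$$
This is trivial at the boundary. If it holds for the children of an interior vertex $v$, then (2.1) gives $\phi_v\le\lambda\phi_{v'}+2\lambda^2d_v\phi_v+w_v/2$, and (2.5) follows. The same step at the root proves (a).

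For (b), call a period at an interior vertex *internal* if its chain of infectors leads back to $h$ through interior vertices only. Call a period at $h$ internal if it is caused by an internal period. Other periods at these vertices are *external*. The expected fractions of time that interior vertices spend in external periods satisfy (2.1), with $\phi_h$ replaced by 0 and the boundary values unchanged. So, as in (2.5), they are at most $w_u$ at the children $u$ of $h$. Hence the expected number of external periods that $h$ begins in $[0,t]$ is at most $1+\lambda t\sum_uw_u\le tw_h$.

We generate the internal periods by a branching process coupling (*cf.* [3]). For each interior child $u$ of $h$, take a Poisson process of rate $\lambda$, and start from each point an independent family of particles with an ancestor at $u$. Particles have lifetimes distributed as $Q$. A particle at an interior vertex gives birth at rate $\lambda$ onto each neighbour that is not a boundary vertex, and particles at $h$ do not reproduce. Delete, with their descendants, the ancestors born while $h$ is susceptible and the particles born at a vertex that is already infective. The remaining lifetimes are the internal periods.

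Let $X$ be the time from the start of a family, before deletions, to the last death at $h$, with $X=0$ if no particle reaches $h$. Summing over walks from $u$ to $h$ through interior vertices, with $j$ denoting the length of the walk,
$$\mathrm E[X]\le\sum\lambda^j\left(\tfrac j2\mathrm E[Q^2]+1\right)\le\mathrm E[Q^2]\sum(2\lambda)^j\le4\lambda\mathrm E[Q^2].$$
For the last step, let $g_v$ be the sum of $(2\lambda)^j$ over walks that start at an interior vertex $v$, avoid the boundary and stop on first reaching its parent. Then $g_v=2\lambda/(1-2\lambda\sum_ug_u)$, with the sum over interior children of $v$, so $g_v\le4\lambda$ by induction.

Regard the families as customers of an $M/G/\infty$ queue with service times $X$. Its load is at most $y=4\mathrm E[Q^2]\lambda^2d_h$. For an external period of $h$ beginning at time $s$, consider the busy period started by a customer who is present for that period, and fed only by families starting after $s$. These busy periods cover all periods of $h$, and each is independent of the past at its starting time.

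To bound their mean, add customers with service time $Q$ at rate one. In equilibrium the enlarged queue is empty with probability at least $\mathrm e^{-1-y}$, so the argument giving (2.4) bounds the mean by $\mathrm e^{1+y}$. Thus $t\phi_h\le\mathrm e^{1+y}tw_h$. $\square$

We turn to lower bounds. Fix $\tau>0$ with $\mathrm P(3\tau<Q\le6\tau)>0$, fix an integer $M$, and condition on the initial periods. For $m\ge2$, an *$(m,d,r)$-chain* consists of

- *hubs* $h_1,\dots,h_m$, each initially infective with a period exceeding $\tau$;
- $d$ initially susceptible neighbours of each hub, called its *leaves*;
- for each $i<m$, a path from $h_i$ to $h_{i+1}$ of length between 2 and $r$, whose inner vertices are called *connectors*.

All hubs, leaves and connectors are distinct, and leaves and connectors have degree at most $M$ in $G$. Nothing is assumed about the rest of $G$. We say that $Q$ is *heavy tailed* if, for some $\alpha<2$,
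$$\mathrm P(t<Q\le2t)\ge t^{-\alpha}\quad\text{for all large }t.\tag{2.6}$$
This holds, for example, if $\mathrm P(Q>t)$ is regularly varying with index greater than $-2$.

**Lemma 2.4.** *Fix $\Lambda\ge1$. There are positive constants $c_*$, $C_*$, $\lambda_*$ and, for each $\delta>0$, $x_\delta$, $\lambda_\delta$, depending otherwise only on $Q$, $M$ and $\Lambda$, with the following property. Let $\lambda\le\Lambda$, let $G$ contain an $(m,d,r)$-chain, and put*
$$x=\lambda^2d,\qquad\omega=(r+2)\log\frac1{c_*\lambda}.$$
*Suppose that one of the following holds:*

(a) $x\ge C_*\omega$;

(b) $\mathrm E[Q^2]=\infty$ *and, for some* $\delta>0$, $x\ge\max(\delta\omega,x_\delta)$ *and* $\lambda\le\lambda_\delta$;

(c) *$Q$ is heavy tailed, $x\ge C_*$, $\lambda\le\lambda_*$ and $\omega\le\frac1{27}\log^3(1/\lambda)$.*

*Then $\mathrm P(T\ge\tau2^{m-1})\ge1-2\cdot10^{-m}$. Moreover, $\phi_h(t)\ge1/16$ for every hub $h$ and all $t\in[t_0,\tau2^m]$, where $t_0$ does not depend on $m$ or on the rest of $G$.*

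The proof is in Appendix A. Informally, an infective hub has about $\lambda d$ infective leaves, which reinfect it at a rate of order $x$, so it loses the infection at a rate of at most $\mathrm e^{-cx}$. It passes the infection to the next hub at a rate of at least $\mathrm e^{-\omega}$, which explains (a). When $\mathrm E[Q^2]=\infty$, leaves with long periods provide a reserve from which the hub can restart, so a smaller $x$ suffices.

## 3. Configuration model networks

Let $D$ be a random variable on the positive integers with $\mathrm E[D]<\infty$, and let $\mathrm P(D^*=k)=k\mathrm P(D=k)/\mathrm E[D]$. We assume the usual condition for a giant component, $\mathrm E[D^*-1]>1$, where the mean may be infinite.

The network $G_n$ is formed by giving $n$ individuals independent numbers of half-edges, distributed as $D$, and pairing the half-edges uniformly at random. If their total is odd, a dummy half-edge is added and its edge is discarded. Let $\sigma_n$ be the resulting even total. Each individual is initially infective with probability $1/2$, independently; recall that infecting everybody would be degenerate for constant $Q$. Let $T_n$ be the duration of the epidemic. We write *whp* for "with probability tending to one as $n\to\infty$".

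**Lemma 3.1.** *There are constants $M$, $\kappa$ and $C$, depending only on $D$ and $Q$, with the following property. For every sufficiently large integer $K$ with $q_K=\mathrm P(D\ge K)>0$, whp $G_n$ contains an $(m,d,r)$-chain with*
$$m\ge\kappa q_Kn,\qquad d=\lceil\kappa K\rceil,\qquad r=\left\lceil C\left(1+\log^+\frac1{K^2q_K}\right)\right\rceil.$$

The proof is in Appendix B.

### 3.1. Duration of the epidemic

**Theorem 3.1.** (a) *Suppose that $\mathrm E[\mathrm e^{\theta D}]<\infty$ for some $\theta>0$. Then there are $\lambda_0>0$ and $C$, depending only on $D$, such that $\mathrm E[T_n]\le Cn$ for all $\lambda\le\lambda_0$, all $n$ and all $Q$.*

(b) *Suppose that $\mathrm E[\mathrm e^{\theta D}]=\infty$ for all $\theta>0$. Then, for every $Q$ and every $\lambda>0$, there is $c>0$ such that $T_n\ge\mathrm e^{cn}$ whp.*

*Proof.* For (a), choose $\theta$ with $\mathrm E[\mathrm e^{3\theta D}]<\infty$ and let $\lambda\le\theta$. Given the degrees, $k$ specified disjoint pairs of half-edges are all formed with probability
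$$\prod_{i=1}^k(\sigma_n-2i+1)^{-1}\le\{(\sigma_n-1)!!\}^{-2k/\sigma_n}\le(2\mathrm e/n)^k,$$
since $(\sigma_n-1)!!\ge(\sigma_n/2)!$ and $\sigma_n\ge n$.

A subtree with $k$ edges rooted at vertex 1 is specified by a plane tree (at most $4^k$ choices), distinct labels (at most $n^k$ choices) and the half-edges used. At a vertex $v$ with $j$ children there are $\binom{d_v}j\le\theta^{-j}\mathrm e^{\theta d_v}$ choices of half-edges leading to the children. There are $d_v\le\theta^{-1}\mathrm e^{\theta d_v}$ choices of the one leading to the parent, if any. Hence
$$\mathrm E[Z_1]\le\sum_{k\ge0}(8\mathrm e\lambda\theta^{-2})^k\left(\mathrm e\,\mathrm E[\mathrm e^{3\theta D}]\right)^{k+1},$$
which converges for small $\lambda$. Now apply Lemma 2.2.

For (b), let $\varepsilon>0$. There are arbitrarily large $K$ with $q_K\ge\mathrm e^{-\varepsilon K}$. For these, Lemma 3.1 gives a chain with $x\ge\kappa\lambda^2K$ and $r\le C(1+\varepsilon K)$. With $\Lambda=\max(\lambda,1)$, condition (a) of Lemma 2.4 holds if $\varepsilon$ is small and $K$ is large. Since $m\ge\kappa q_Kn$, the result follows. $\square$

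### 3.2. Quasi-endemic prevalence

Suppose now that, for some $a>2$, $k^a\mathrm P(D=k)$ is bounded away from zero and infinity for large $k$. Let $Y_t$ be the number of infectives at time $t$, and fix times $t_n\to\infty$ with $\log t_n=o(n)$. We measure prevalence by
$$\rho_n(\lambda)=\mathrm E\left[\frac1{nt_n}\int_0^{t_n}Y_t\,\mathrm dt\right],$$
and write $\underline\rho(\lambda)$ and $\overline\rho(\lambda)$ for its lower and upper limits as $n\to\infty$. Define
$$g(\lambda)=\begin{cases}\lambda^{1/(3-a)},&2<a\le5/2,\\ \lambda^{2a-3},&a>5/2,\end{cases}\qquad f(\lambda)=\begin{cases}g(\lambda),&2<a\le5/2,\\ g(\lambda)/\log^{a-2}(1/\lambda),&5/2<a\le3,\\ g(\lambda)/\log^{2a-4}(1/\lambda),&a>3.\end{cases}$$
For exponential $Q$, minimum degree at least three and everybody initially infective, [13, Theorem 1.1] shows that $Y_{t_n}/n$ is whp of order $f(\lambda)$. Our result for general $Q$ concerns the expected time average.

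**Theorem 3.2.** *There are constants $c$ and $C$, depending on $D$ and $Q$, such that the following hold for all sufficiently small $\lambda$.*

(a) *For every $Q$,*
$$cf(\lambda)\le\underline\rho(\lambda)\le\overline\rho(\lambda)\le Cg(\lambda).$$

(b) *If $\mathrm E[Q^2]<\infty$, then $\overline\rho(\lambda)\le Cf(\lambda)$. If $\mathrm E[Q^2]=\infty$ and $a>5/2$, then $\underline\rho(\lambda)/f(\lambda)\to\infty$ as $\lambda\downarrow0$.*

(c) *If $Q$ is heavy tailed, then $\underline\rho(\lambda)\ge cg(\lambda)$.*

The proof is in Appendix C. The following informal account, which for exponential $Q$ is due to [13], explains the result. If individuals of degree at least $K$ are infective for a positive fraction of the time, then their neighbours produce a prevalence of order $\lambda K^{2-a}$. For $a\le5/2$, such individuals can sustain one another directly once $\lambda K^{3-a}$ is large, and $Q$ plays no role.

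For $a>5/2$ they rely on their leaves, which requires $x\approx\lambda^2K$ to be large. They must also reach one another, at a cost $\omega$ of order $\log(1/\lambda)$ if $a\le3$ and $\log^2(1/\lambda)$ if $a>3$. When $Q$ has finite variance, Lemma 2.3(b) shows that $x$ must be comparable with $\omega$. When $Q$ is heavy tailed, Lemma 2.4(c) shows that a large constant suffices.

Thus the mean-field prediction of insensitivity is always correct for the critical exponent. For the order of the prevalence, it is correct if and only if $a\le5/2$ or $Q$ has finite variance.

## Appendix A. Proof of Lemma 2.4

In this appendix, constants depend only on $Q$, $M$ and $\Lambda$ unless stated otherwise. We may suppose that $x$ exceeds any given constant, since we shall choose $c_*\le1/(2\Lambda)$, so that $\omega\ge1$.

**Construction.** Call $[k\tau,(k+1)\tau)$ *block* $k$. For each vertex $v$ that is not a hub, and each edge at $v$, take a Poisson process of rate $\lambda$ of *arrows* into $v$, with independent marks distributed as $Q$. An arrow at time $s$ with mark $q$ has *end point* $s+q$. If it comes from an infective and finds $v$ susceptible, it starts a period of length $q$.

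Thus $v$ can recover only at an end point or at the end of its initial period. Consequently, after *any* arrow from an infective, $v$ is infective until the next such time, whether or not that arrow infected it. At a leaf or connector, the end points form a Poisson process of intensity at most $\lambda M$.

For hubs we use Sellke's construction [16], restarted in each block. The *force* on a hub is $\lambda$ times its number of edges to other individuals that are infective. For each hub and block $k$, take independent pairs $(\xi_{k,i},Q_{k,i})$, $i\ge1$, with independent $\mathrm{Exp}(1)$ and $Q$-distributed components. The hub's $i$th infection in block $k$ occurs when the force, integrated over the time in that block for which it is susceptible, reaches $\xi_{k,1}+\dots+\xi_{k,i}$. That infection lasts for time $Q_{k,i}$.

The *randomness of block $k$* consists of these pairs and of the arrows whose end points lie in block $k$. It is independent for different blocks and vertices.

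**Basic events.** Consider one hub. Divide each block into $8J$ equal *slots*, where $J=\lfloor c_0x\rfloor$ and $c_0\le1/8$ is chosen below. Call a block *active* if the hub is infective throughout at least half of its slots.

Let $\ell$ be an integer with $1\le\ell\le\max(1,\lambda^{-1})$, and put $p_\ell=\mathrm P(3\ell\tau<Q\le6\ell\tau)$. Let $S$ be a set containing at least a quarter of the slots in blocks $k-\ell,\dots,k-1$. Call a leaf *$S$-good* if it receives an arrow from the hub during $S$ with mark in $(3\ell\tau,6\ell\tau]$, and has no end point in blocks $k-\ell,\dots,k+\ell-1$. The two requirements concern disjoint sets of arrows. So the leaves are independently $S$-good with probability at least
$$(1-\mathrm e^{-\lambda\ell\tau p_\ell/4})\mathrm e^{-2\lambda M\ell\tau}\ge2c_1\lambda\ell p_\ell.$$
Put $F_\ell=c_1x\ell p_\ell$, taking $c_1\le3\tau$ so that $F_\ell\le x$. Let $\mathcal V(k,\ell)$ be the event that, for every such $S$, at least $F_\ell/\lambda$ leaves are $S$-good. By the Chernoff bound,
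$$\mathrm P(\mathcal V(k,\ell)^c)\le\exp\{8c_0x\ell-F_\ell/(4\lambda)\}.\tag{A.1}$$
On $\mathcal V(k,\ell)$, if at least half of blocks $k-\ell,\dots,k-1$ are active, then the force is at least $F_\ell$ throughout blocks $k,\dots,k+\ell-1$. Since $p_1>0$, we can fix $c_0$ so that (A.1) is at most $\mathrm e^{-cx}$ when $\ell=1$.

For $0\le F\le x$, put $j=\min(\lfloor F\tau/8\rfloor,J)$ and
$$\mathcal H(k,F)=\{\xi_{k,1}+\dots+\xi_{k,j}<2j,\ Q_{k,i}>\tau\text{ for some }i\le j\}.$$
Then
$$\mathrm P(\mathcal H(k,F)^c)\le C\mathrm e^{-c_2F}.\tag{A.2}$$
Suppose that $\mathcal H(k,F)$ occurs and that the force is at least $F$ throughout block $k$. Within the block, the hub is then susceptible during at most $j$ intervals, of total length at most $2j/F\le\tau/4$. These meet at most $2J+2j\le4J$ slots, so the block is active.

Let $\mathcal E_k=\mathcal V(k+1,1)\cap\mathcal H(k+1,F_1)$, so that
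$$\mathrm P(\mathcal E_k^c)\le\mathrm e^{-c_3x}.\tag{A.3}$$
On $\mathcal E_k$, if block $k$ is active, then block $k+1$ is active and the force is positive throughout it. This event uses the randomness of blocks $k,\dots,k+6$, and the hub's pairs from block $k+1$ only.

Finally, say that there is a *spark at $k$* if the hub is infective throughout the first half of block $k$ or throughout block $k+1$. One of these two blocks is then active. The event
$$\mathcal I(k,F)=\{\xi_{k,1}<F\tau/2,\ Q_{k,1}>2\tau\}$$
has probability at least $c\min(F,1)$. On it, a force of at least $F$ throughout block $k$ gives a spark at $k$.

**Stability of a hub.** Put $\varepsilon_*=240^{-36}/6$. Given $\ell$, let *cell* $j$ consist of blocks $j\ell,\dots,(j+1)\ell-1$. Given $\theta\in[1/2,1]$, call a cell *dense* if at least $\theta\ell$ of its blocks are active. We say that hubs are *$(\ell,\varepsilon)$-stable* if, for some $\theta$, there are events of the following two kinds, determined by the randomness of the hub and its leaves in cells $j,\dots,j+9$.

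- For each $j$, there is an event $\mathcal P_j$ with $\mathrm P(\mathcal P_j^c)\le\varepsilon$. On it, if cell $j$ is dense, then cell $j+1$ is dense and the force is positive throughout cell $j+1$.
- For each block $k$ in cell $j$, there is an event $\mathcal R_k$ with $\mathrm P(\mathcal R_k^c)\le\varepsilon_*$, not involving the hub's pairs from blocks up to and including $k$. On it, a spark at $k$ implies that cell $j+2$ is dense.

We show that, in each case of the lemma, hubs are $(\ell,\mathrm e^{-\omega})$-stable for some $\ell$.

*Case (a).* For any fixed $\ell$, take $\theta=1$. Let $\mathcal P_j$ be the intersection of the $\mathcal E_k$ over cells $j$ and $j+1$. Let $\mathcal R_k$ be the intersection of the $\mathcal E_{k'}$ from $k'=k$ to the end of cell $j+2$. Then
$$\mathrm P(\mathcal P_j^c),\ \mathrm P(\mathcal R_k^c)\le3\ell\mathrm e^{-c_3x}.\tag{A.4}$$
Taking $\ell=1$ settles case (a).

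*Case (b).* Put $A=1/\delta$; it suffices to prove $(\ell,\mathrm e^{-Ax})$-stability. Choose an integer $N\ge7(A+1)/c_3$. Since $\mathrm E[Q^2]=\infty$, the sum of $u^2p_u$ over powers of two diverges. So we can choose integers $1=L_0<L_1<\dots<L_{2N+3}$ with
$$\tfrac12c_1c_2\sum_{u\in\Delta_i}u^2p_u\ge A+1\qquad(0\le i\le2N+2),$$
where $\Delta_i$ is the set of powers of two in $[(4N+4)L_i,L_{i+1}]$. Choose $\ell\ge(4N+4)L_{2N+3}$ with $p_\ell>0$. Take $\theta=1/2$ and $\mathcal R_k$ as in case (a). Let $\mathcal P_j$ be the event that, within cells $j$ and $j+1$,

1. at most $N$ of the $\mathcal E_k$ fail;
2. $\mathcal V(k,u)$ holds whenever $p_u>0$ and blocks $k-u,\dots,k+u-1$ lie in these cells;
3. there is no pair $(k,i)$ for which $\mathcal H(k',F_u)$ fails for all $u\in\Delta_i$ and all $k'\in[k+u/2,k+u)$.

Each condition fails with probability at most $C_A\mathrm e^{-(A+1)x}$, where $C_A$ does not depend on $x$ or $\lambda$. For the first, use (A.3) and the independence of events $\mathcal E_k$ whose indices are congruent modulo 7. For the second, use (A.1) with $\lambda$ small. For the third, use (A.2) and the independence of different blocks. Hence $\mathrm P(\mathcal P_j^c)\le\mathrm e^{-Ax}$ for large $x$.

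Suppose that $\mathcal P_j$ occurs and cell $j$ is dense. Condition 2 with $u=\ell$ gives a positive force throughout cell $j+1$. Assume that this cell is not dense. By condition 1, the two cells split into at most $2N+2$ maximal runs of active or inactive blocks. So some active run of length at least $L_{2N+3}$ precedes some inactive run of at least that length. Also, for some $i\le 2N+2$, no run has length in $[L_i,L_{i+1})$.

Call a run long if its length is at least $L_{i+1}$. There is a long active run, ending at block $k-1$ say, for which the next long run is inactive. That inactive run starts before block $k+(2N+2)L_i$, so it covers $[k+u/2,k+u)$ for every $u\in\Delta_i$. By condition 2 the force on these blocks is at least $F_u$. All the corresponding events $\mathcal H(k',F_u)$ therefore fail, contradicting condition 3.

*Case (c).* We use a renormalisation similar to that for one-dimensional long-range percolation [14]. After increasing $\alpha\in(1,2)$ in (2.6), we have $F_\ell\ge x\ell^{1-\alpha}$ for large $\ell$. Choose $\zeta\in(0,1/10]$ with $(1+2\zeta)(\alpha-1)<1$. For a large constant $\ell_0$, put $\theta_0=1$ and
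$$b_i=\lceil\ell_i^\zeta\rceil,\quad\ell_{i+1}=b_i\ell_i,\quad\varepsilon_i=\exp(-\log^3\ell_i),\quad\theta_{i+1}=\theta_i(1-3b_i^{-1/2}).$$
Then $\ell_{i+1}\le\ell_i^{1+2\zeta}$, $\theta_i\ge1/2$ and $\varepsilon_0+\sum_i3b_i\varepsilon_i\le\varepsilon_*$.

We show by induction that, as long as $\ell_i\le\lambda^{-1/2}$, hubs are $(\ell_i,\varepsilon_i)$-stable with parameter $\theta_i$ and events $\mathcal P^i_j$, $\mathcal R^i_k$, where $\mathcal R^i_k$ fails with probability at most $\varepsilon_0+\sum_{i'<i}3b_{i'}\varepsilon_{i'}$. For $i=0$ this follows from (A.4), as $x$ is large.

For the induction step, write $\ell=\ell_{i+1}$, $b=b_i$ and $F=\ell^{1-\alpha}$, and call the cells of level $i$ *subcells*. If block $k$ lies in subcell $u$ and cell $j$, let $\mathcal R^{i+1}_k$ be the intersection of $\mathcal R^i_k$ with the $\mathcal P^i_{u'}$ from $u'=u+2$ to the end of cell $j+2$. There are at most $3b$ of these, so $\mathcal R^{i+1}_k$ has the required properties.

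Let $\mathcal U_u$ be the event that $\mathcal I(k,F)$ occurs for some block $k$ in subcell $u$, and that $\mathcal R^i_k$ occurs for the first such $k$. The event that a given $k$ is first is independent of $\mathcal R^i_k$. Since $F\ell_i\ge\ell_i^{1-(1+2\zeta)(\alpha-1)}$ is large, $\mathrm P(\mathcal U_u)\ge1/2$. Let $\mathcal P^{i+1}_j$ be the event that $\mathcal V((j+1)\ell,\ell)$ holds and, among the subcells of cell $j+1$,

- no two events $\mathcal P^i_u$ with indices differing by at least 10 both fail;
- any $\lceil\sqrt b\rceil$ consecutive subcells include one for which $\mathcal U_u$ occurs.

On this event, if cell $j$ is dense, then the force is at least $F$ throughout cell $j+1$. Each $\mathcal U_u$ then makes subcell $u+2$ dense, and density persists until some $\mathcal P^i_{u'}$ fails. These failures lie within ten consecutive subcells. So at most $2\lceil\sqrt b\rceil+14\le3\sqrt b$ subcells are not dense, and cell $j+1$ is dense.

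As $\lambda^{-1}\ge\ell^2$, the bound (A.1) is at most $\exp(x\ell-x\ell^{3-\alpha}/4)\le\mathrm e^{-\ell}$. Hence $\mathcal P^{i+1}_j$ fails with probability at most
$$\mathrm e^{-\ell}+b^2\varepsilon_i^2+b\,2^{-\lfloor\sqrt b/10\rfloor}\le\varepsilon_{i+1},$$
because $(1+2\zeta)^3<2$ and $\ell_0$ is large. The new events use only cells $j,\dots,j+9$, so the induction is complete. The last $\ell_i\le\lambda^{-1/2}$ is at least $\lambda^{-1/3}$, whence $\varepsilon_i\le\exp(-\frac1{27}\log^3(1/\lambda))\le\mathrm e^{-\omega}$.

**Passage between hubs.** Let $h=v_0,\dots,v_s=h'$ be the path between adjacent hubs, in either direction. A *trial at block $k$* succeeds if the following all occur, each specified arrow having its mark in $(3\tau,6\tau]$.

- The event $\mathcal I(k,\lambda)$ occurs at $h$.
- There are arrows from $h$ to $v_1$ both in the first half of block $k$ and in block $k+1$, and $v_1$ has no end point in blocks $k,k+1,k+2$.
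- For $2\le i<s$, there is an arrow from $v_{i-1}$ to $v_i$ in block $k+i$, and $v_i$ has no end point in blocks $k+i,k+i+1$.
- The events $\mathcal I(k+s,\lambda)$ and $\mathcal R_{k+s}$ occur at $h'$.

These requirements are independent, so a trial succeeds with probability at least $\psi=(c_4\lambda)^{r+2}$, where we take $c_4\le1/(2\Lambda)$. Suppose that it succeeds, that the force on $h$ is positive throughout block $k$, and that no connector on the path ends its initial period during the trial. Then $h$ has a spark at $k$, and each connector $v_i$ is infective throughout block $k+i+1$. Hence $h'$ has a spark at $k+s$, followed by a dense cell.

Let an *epoch* consist of $r+\lceil\psi^{-1}\log(1/\varepsilon_*)\rceil$ stretches of $r+12$ cells, and let $B$ be its number of cells. Place a trial at the first block of the second cell of each stretch. These trials are independent, and initial periods of connectors invalidate at most $r$ of them. So some valid trial succeeds with probability at least $1-\varepsilon_*$. Since $B\le C(r+2)^2/\psi$, we can fix $c_*\le c_4$ so that $3B\mathrm e^{-\omega}\le\varepsilon_*$ for all $r$ and $\lambda\le\Lambda$.

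For $1\le i\le m$ and $e\ge0$, call the site $(i,e)$ *good* if

- $\mathcal P_j$ holds at $h_i$ and at its adjacent hubs for every cell $j$ of epoch $e$;
- a valid trial from $h_i$ to each adjacent hub succeeds in epoch $e$;
- when $e=0$, $\mathcal R_0$ holds at $h_i$ and at its adjacent hubs.

A site is bad with probability at most $6\varepsilon_*$. Sites with the same values of $i$ modulo 3 and $e$ modulo 2 use disjoint randomness. So any $b$ given sites are all bad with probability at most $(6\varepsilon_*)^{b/6}$.

A *good path* is a sequence of good sites in which $e$ increases by one, and $i$ changes by at most one, at each step. Every hub has a spark at 0. By induction, if a good path from level 0 ends at $(i,e)$ with $e\ge1$, then all cells of epoch $e$ are dense for $h_i$. In particular, $h_i$ is infective for at least a quarter of that epoch.

**Contour estimate.** We bound the probability that there is no good path by the usual contour argument (*cf.* [8]). Consider $L\le2^m$ levels, relabelled in reverse order as rows $0,\dots,L-1$, and add a row $L$ on top. Let $\Sigma$ be either one site of row 0 or the whole of that row. Let $W$ consist of $\Sigma$ and the sites one step beyond the end of a good path from $\Sigma$. This set is connected.

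If no good path from $\Sigma$ reaches row $L-1$, then $W$ misses row $L$. Let $O$ be the component of its complement, in the rectangle, that contains row $L$. The edges between $W$ and $O$ form a minimal cut. Their duals form a self-avoiding path with both ends on the boundary of the rectangle.

Let the cut have $z$ edges, and let $b$ bad sites of $W$ be incident with it. We count three kinds of edge.

- A vertical edge with $W$ below has a bad lower site, so there are at most $b$ of these.
- Reading each column downwards shows that there are no more vertical edges with $W$ above than with $W$ below.
- A horizontal edge either has a bad site in $W$, or has a vertical edge of the second kind directly above its site in $O$. There are at most $4b$ of these.

Thus $z\le6b$, and a given dual path arises with probability at most $4^z(6\varepsilon_*)^{z/36}=60^{-z}$.

At most $L3^z$ dual paths of length $z$ join the two vertical sides, and these have $z\ge m$. The only other possibility is that $\Sigma$ is a single site and the dual path has an end on the bottom side and crosses the column of $\Sigma$. There are at most $2z3^z$ such paths. Summing over $z$, the probability that there is no good path is at most $2\cdot10^{-m}$ when $\Sigma$ is a row, and at most $1/8+2\cdot10^{-m}\le1/2$ when it is a site.

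The first bound, with $L=2^m$, gives the assertion about $T$. By the second, each hub is infective for an expected fraction at least $1/8$ of each epoch $e$ with $1\le e<2^m$. Hence $\phi_h(t)\ge1/16$ for $4B\ell\tau\le t\le\tau2^m$. $\square$

## Appendix B. Proof of Lemma 3.1

We use a depth-first exploration, as in [1]. Reveal the degrees and initial periods, and then pair half-edges one at a time. Choose $M$ and $\eta>0$ with
$$\mu=(1-\eta)\mathrm E[(D^*-1)1_{\{D^*\le M\}}]>1.$$
Call a vertex *fresh* if it has degree at most $M$ and none of its half-edges has been paired.

Let $K>M$. Call a vertex a *candidate* if it has degree at least $K$ and is initially infective with a period exceeding $\tau$. Whp there are $(1+o(1))qn$ candidates, where $q=q_K\mathrm P(Q>\tau)/2$. Designate $K$ half-edges of each. A candidate is *spoilt* once more than $K/2$ of these have been paired. It is *available* if it is not spoilt and has never been in the chain.

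Put $k=\lfloor K/100\rfloor$ and $Z=\lceil A/(Kq)\rceil$, where $A$ is a large constant. If the constant $C$ in the definition of $r$ is large, then $r\ge2$ and $k\mu^{r-1}/2\ge Z$.

Starting from an empty chain, we make $N=\lfloor qn/1000\rfloor$ attempts to add a hub. Before each attempt, we repeatedly delete the last hub for as long as it is spoilt or has already been the origin of two attempts. An attempt has two stages.

1. If the chain is empty, select any available candidate. Otherwise the last hub is the origin, and $k$ of its unpaired designated half-edges form generation 0. Pair half-edges in breadth-first order. Whenever a fresh vertex is hit, put its other half-edges in the next generation. Stop when a half-edge of positive generation hits a designated half-edge, and select the owner if it was available. The attempt fails if it was not, or if no such hit occurs within $Z$ pairings from generations $1,\dots,r-1$.

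2. Pair $k$ further designated half-edges of the selected candidate. If at least $d=\lceil\kappa K\rceil$ of them hit fresh, initially susceptible vertices, take $d$ of these as leaves and add the candidate to the chain.

Leaves and connectors are fresh when first reached, so they are distinct. The connecting paths have lengths between 2 and $r$.

An attempt pairs at most $4k+1\le K/20$ designated half-edges. Hence at most $N/10$ candidates are ever spoilt, and at most $1.1N$ are ever unavailable. In all there are at most $N(2k+Z)$ pairings. This is an arbitrarily small multiple of $n$ when $K$ is large, because $Kq_K\to0$.

By the law of large numbers, whp the following therefore hold for every pairing, conditionally on the past.

- For each $i\le M$, it hits a fresh vertex of degree $i$ with probability at least $(1-\eta)\mathrm P(D^*=i)$.
- It hits a fresh, initially susceptible vertex with probability at least $c$.
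- It hits a designated half-edge with probability at least $Kq/(2\mathrm E[D])$. Given that it does, the owner is available with probability at least $0.99$.

Since $K$ is fixed, two half-edges from the same exploration are paired together with probability $O(1/n)$; count this as a failure. Apart from this, the exploration dominates, until it stops, a Galton–Watson process with $k$ ancestors and bounded offspring of mean $\mu$. By Chebyshev's inequality, generation $r-1$ of that process has size at least $k\mu^{r-1}/2\ge Z$ with probability at least $1-C/k$.

So stage 1 fails with probability at most
$$C/k+\mathrm e^{-A/(2\mathrm E[D])}+0.01+o(1).$$
For small $\kappa$, stage 2 fails with probability at most $\mathrm e^{-cK}$. Thus, for large $A$ and $K$, each attempt succeeds with conditional probability at least $0.9$, and whp at least $0.8N$ attempts succeed. At most $N/2+N/10$ hubs are deleted, so the final chain has at least $N/5$ hubs. $\square$

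## Appendix C. Proof of Theorem 3.2

Here $\phi_v=\phi_v(t_n)$ is computed conditionally on the network and, for the lower bounds, on the initial periods. Inequality (2.2) remains valid under this conditioning, since its proof need not count the initial period. Write $\mathcal L=\log(1/\lambda)$ if $a\le3$, and $\mathcal L=\log^2(1/\lambda)$ if $a>3$. Thus $f(\lambda)=\lambda(\lambda^{-2}\mathcal L)^{2-a}$ for $a>5/2$.

**Lower bounds for $a>5/2$.** The tail probability $q_K$ is of order $K^{1-a}$. So the chain of Lemma 3.1 has $r\le C$ if $a\le3$, and $r\le C\log K$ if $a>3$. Hence $\omega\le C\mathcal L$ whenever $K\le\lambda^{-3}$. For small $\lambda$, Lemma 2.4 therefore applies, with $\Lambda=1$, in the following cases:

- for any $Q$, with $K=\lceil A\lambda^{-2}\mathcal L\rceil$ and $A$ a large constant;
- if $\mathrm E[Q^2]=\infty$, with $K=\lceil\varepsilon\lambda^{-2}\mathcal L\rceil$ and any fixed $\varepsilon>0$;
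- if $Q$ is heavy tailed, with $K=\lceil A\lambda^{-2}\rceil$.

For large $n$ we have $t_0\le t_n\le\tau2^m$, so each hub has $\phi_h\ge1/16$. By (2.2), each of the $md$ leaves has $\phi_v\ge c\lambda$. Thus
$$\underline\rho(\lambda)\ge c\lambda K^{2-a},$$
where $c$ does not depend on $K$ or $\lambda$. The three choices of $K$ give the lower bounds in (a), (b) and (c), respectively.

**Lower bound for $a\le5/2$.** Here $f=g$, so it suffices to prove the bound in (a). Let $S$ and $U$ be disjoint sets of vertices with total degrees $s,u\ge2$, and let $e(S,U)$ be the number of edges between them. Pair $\lfloor\min(s,u)/2\rfloor$ half-edges from the side with the smaller total. Each hits the other side with conditional probability at least $\max(s,u)/(2\sigma_n)$. So, given the degrees,
$$\mathrm P\left(e(S,U)<\frac{su}{16\sigma_n}\right)\le\exp\left(-\frac{su}{64\sigma_n}\right).\tag{C.1}$$

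Let $K$ be the least power of two exceeding $A\lambda^{-2}\mathcal L$, and let $S_K$ be the set of hubs of the corresponding chain. As above, $\phi_h\ge1/16$ on $S_K$. For $k=K/2,K/4,\dots$, let $S_k$ consist of the vertices with degree in $[k,2k)$ that have at least $c'k^{3-a}$ edges to $S_{2k}$.

We claim that, for small constants $c'$ and $\kappa'$, whp
$$|S_k|\ge\kappa'nk^{1-a}\tag{C.2}$$
for all these $k$ above some constant. Choose $\kappa'$ so that (C.2) holds at $k=K$, and so that whp at least $2\kappa'nk^{1-a}$ vertices have degree in $[k,2k)$. Suppose that (C.2) holds at $2k$ but not at $k$. Then the set $U$ of vertices in this degree range outside $S_k$ satisfies
$$|U|\ge\kappa'nk^{1-a},\qquad e(S_{2k},U)<c'k^{3-a}|U|.$$
For small $c'$, (C.1) bounds the probability of this for a given pair of sets by $\exp(-cnk^{4-2a})$. There are at most $\exp(Cnk^{1-a})$ pairs of sets of vertices of degree at least $k$. Since $a<3$, the claim follows by a union bound.

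Let $k_*$ be the least power of two with $\lambda k_*^{3-a}\ge A'$, where $A'$ is a large constant. Since $a\le5/2$, we have $k_*\le K$ for small $\lambda$. By (2.2),
$$\min_{S_k}\phi_v\ge\min_{S_{2k}}\phi_v-\frac2{\beta\lambda c'k^{3-a}}.$$
The losses for $k\ge k_*$ sum to at most $C/A'$, so $\phi_v\ge1/32$ on $S_{k_*}$.

Now apply (C.1) with $U$ the set of all vertices of degree at most $M$, taking a union bound over the possible sets $S_{k_*}$. Whp at least $cnk_*^{2-a}$ vertices of $U$ have a neighbour in $S_{k_*}$. Each of them has $\phi_v\ge c\lambda$ by (2.2). Hence $\underline\rho(\lambda)\ge c\lambda k_*^{2-a}\ge c\lambda^{1/(3-a)}$.

**Upper bound for every $Q$.** We use degree thresholds of the same orders as in [13]. Put $K_0=\lambda^{-2}/16$ if $a>5/2$, and $K_0=\varepsilon\lambda^{-1/(3-a)}$ if $a\le5/2$, where $\varepsilon\le1/16$. Call a vertex *big* if its degree exceeds $K_0$, and let
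$$p_0=\mathrm P(D^*>K_0)\le CK_0^{2-a},\qquad\mu_0=\mathrm E[D^*1_{\{D^*\le K_0\}}].$$
For small $\varepsilon$ and $\lambda$ we have $2\lambda\mu_0\le1/2$. If $a>5/2$, then $\lambda\mu_0=O(\lambda^\eta)$. Here and below, $\eta$ denotes some positive constant.

For fixed $R$, the ball of radius $R$ about vertex 1 converges in distribution to that of a Galton–Watson tree whose root has degree distributed as $D$, and whose other vertices have degrees distributed as $D^*$ (see, for example, [13]). For each finite tree the term $C_\Gamma/t_n$ in Lemma 2.3 tends to zero. As $\phi_1\le1$, we may therefore compute upper limits on the limiting tree and omit that term.

If vertex 1 is not big, apply Lemma 2.3(a) to the tree grown from it and stopped at big vertices and at depth $R$. Using $\phi_b\le1$,
$$\overline\rho(\lambda)\le\mathrm P(D>K_0)+\mathrm E[D]\sum_{j=1}^R(2\lambda)^j\mu_0^{j-1}p_0+\mathrm E[D](2\lambda)^R\mu_0^{R-1}.\tag{C.3}$$
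Letting $R\to\infty$ gives $\overline\rho(\lambda)\le C\lambda K_0^{2-a}\le Cg(\lambda)$.

**Upper bound for finite variance.** We may assume that $a>5/2$. Apart from the term $j=1$, the limit of (C.3) as $R\to\infty$ is $O(\lambda^{2a-3+\eta})$. In that term we now retain the factors $\phi_b$. By symmetry between the vertices of $G_n$, it is then at most
$$2\lambda\mathrm E\Bigl[\sum_{b\sim1}\phi_b1_{\{d_b>K_0\}}\Bigr]\le2\lambda\mathrm E[d_1\phi_11_{\{d_1>K_0\}}].$$
Put $K=\delta\lambda^{-2}\mathcal L$, with $\delta$ a small constant. Degrees above $K$ contribute at most $C\lambda K^{2-a}\le Cf(\lambda)$. Since $\lambda p_0=O(\lambda^{2a-3})$, it remains to prove that, uniformly in $K_0<d\le K$,
$$\limsup_{n\to\infty}\mathrm E[\phi_1\mid d_1=d]=O(\lambda^\eta).\tag{C.4}$$

Suppose first that $a\le3$. Apply Lemma 2.3(b) to the same stopped tree and let $R\to\infty$. The left side of (C.4) is at most
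$$C\mathrm e^{4\mathrm E[Q^2]\delta\mathcal L}\lambda Kp_0\le C\lambda^{2a-5-4\mathrm E[Q^2]\delta}\log(1/\lambda),$$
which suffices if $\delta$ is small.

Suppose finally that $a>3$. Put $\mu_1=\mathrm E[D^*]\in(2,\infty)$ and $R=\lfloor(a-3)\log(1/\lambda)/\log\mu_1\rfloor$. The probability that a big vertex other than the root lies within depth $R$ is at most
$$Kp_0\mu_1^R\le C\lambda^{a-3}\mathcal L.$$
If there is no such vertex, apply Lemma 2.3(b) with the boundary at depth $R$. The resulting contribution to (C.4) is at most
$$C\mathrm e^{4\mathrm E[Q^2]\delta\mathcal L}K(2\lambda\mu_1)^R\le\mathrm e^{-c\log^2(1/\lambda)}$$
for small $\delta$ and $\lambda$. This proves (C.4). $\square$

## References

[1] Ajtai, M., Komlós, J. and Szemerédi, E. (1981). The longest path in a random graph. *Combinatorica* **1**, 1–12.

[2] Ball, F., Britton, T. and Neal, P. (2016). On expected durations of birth–death processes, with applications to branching processes and SIS epidemics. *J. Appl. Prob.* **53**, 203–215.

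[3] Ball, F. and Donnelly, P. (1995). Strong approximations for epidemic models. *Stoch. Process. Appl.* **55**, 1–21.

[4] Berger, N., Borgs, C., Chayes, J. T. and Saberi, A. (2005). On the spread of viruses on the internet. In *Proc. 16th ACM–SIAM Symposium on Discrete Algorithms*, 301–310.

[5] Bhamidi, S., Nam, D., Nguyen, O. and Sly, A. (2021). Survival and extinction of epidemics on random graphs with general degree. *Ann. Prob.* **49**, 244–286.

[6] Cator, E., van de Bovenkamp, R. and Van Mieghem, P. (2013). Susceptible-infected-susceptible epidemics on networks with general infection and cure times. *Phys. Rev. E* **87**, 062816.

[7] Chatterjee, S. and Durrett, R. (2009). Contact processes on random graphs with power law degree distributions have critical value 0. *Ann. Prob.* **37**, 2332–2356.

[8] Durrett, R. (1984). Oriented percolation in two dimensions. *Ann. Prob.* **12**, 999–1040.

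[9] Fontes, L. R. G., Marchetti, D. H. U., Mountford, T. S. and Vares, M. E. (2019). Contact process under renewals I. *Stoch. Process. Appl.* **129**, 2903–2911.

[10] He, Z., Dhara, S. and Mukherjee, D. (2026). Waning immunity fails to restore a positive epidemic threshold on power-law networks. Preprint, arXiv:2604.24684.

[11] Huang, X. and Durrett, R. (2020). The contact process on random graphs and Galton–Watson trees. *ALEA* **17**, 159–182.

[12] Mountford, T., Mourrat, J.-C., Valesin, D. and Yao, Q. (2016). Exponential extinction time of the contact process on finite graphs. *Stoch. Process. Appl.* **126**, 1974–2013.

[13] Mountford, T., Valesin, D. and Yao, Q. (2013). Metastable densities for the contact process on power law random graphs. *Electron. J. Prob.* **18**, no. 103.

[14] Newman, C. M. and Schulman, L. S. (1986). One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. *Commun. Math. Phys.* **104**, 547–571.

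[15] Puha, A. L. (1999). A reversible nearest particle system on the homogeneous tree. *J. Theoret. Prob.* **12**, 217–254.

[16] Sellke, T. (1983). On the asymptotic distribution of the size of a stochastic epidemic. *J. Appl. Prob.* **20**, 390–394.

[17] Starnini, M., Gleeson, J. P. and Boguñá, M. (2017). Equivalence between non-Markovian and Markovian dynamics in epidemic spreading processes. *Phys. Rev. Lett.* **118**, 128301.

[18] Zachary, S. (2007). A note on insensitivity in stochastic networks. *J. Appl. Prob.* **44**, 238–248.
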